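\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Class groups that force all sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an abelian group $G$ such that every Krull monoid with class group $G$ has every finite nonempty subset of $\N_{\ge 2}$ as a set of lengths, no matter which classes contain prime divisors. We also prove that a separable abelian $p$-group is the class group of a Krull monoid with finite elasticity, or with finite set of distances, if and only if it is a direct sum of cyclic groups.
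\end{abstract}

\maketitle

\section{Introduction} \label{1}

The sets of lengths of a Krull monoid, and in particular of a Dedekind domain, are determined by the class group $G$ and the set $X \subset G$ of classes containing prime divisors. Results on infinite class groups usually rest on information about $X$. If $X=G$, then a theorem of Kainrath (\cite{Ka99}) says that all finite nonempty subsets of $\N_{\ge 2}$ are sets of lengths. If $G$ is finitely generated, then the sets $X$ leading to finite elasticity are known (\cite{GGSS10, Gr22}). The group alone was not expected to impose anything. Claborn proved that every abelian group is the class group of a Dedekind domain (\cite{Cl66}). A long-standing conjecture, which grew out of the work of Zaks (\cite{Za76}) and others and is recorded for instance in \cite{BG14}, asserted that every abelian group is even the class group of a half-factorial Krull monoid. Geroldinger and G\"obel confirmed this for Warfield groups and for countable groups (\cite{GG03}). Very recently, H.~Kim found a restriction on half-factorial generating sets of $p$-groups (\cite{Ki26}). We have seen only excerpts of his preprint and do not use it. We understand it to refute the conjecture, and we claim no priority for anything concerning the half-factorial case.

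Half-factoriality is a very rigid condition, and its failure leaves open the question behind the conjecture. Is every abelian group the class group of a Krull monoid whose sets of lengths are restricted in \emph{some} way, say by finite elasticity, by a finite set of distances, or merely by omitting one finite nonempty subset of $\N_{\ge 2}$? We show that the answer is negative even for the last and weakest of these conditions. For every odd prime $p$ there is a $p$-group $G$ of cardinality $\aleph_2$ such that every Krull monoid with class group $G$ realizes all finite nonempty subsets of $\N_{\ge 2}$, with any prescribed number of factorizations of each length (Theorem \ref{3.5}). For finite elasticity and for finite sets of distances we solve the realization problem completely for separable $p$-groups, where $p$ is any prime: precisely the direct sums of cyclic groups occur (Theorem \ref{4.2}). It follows that the smallest groups excluding these two properties have cardinality $\aleph_1$ (Corollary \ref{4.3}). No set-theoretic hypothesis beyond ZFC is used.

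Part of our argument resembles the method by which Geroldinger and Schmid realized sets of lengths in numerical monoids (\cite{GS18}). They adjoin atoms recursively in packets. A new prime in the denominators separates each packet from everything built before, and a congruence forces the packet to enter a factorization either completely or not at all. Lemma \ref{3.1} below is a similar recursion, with finite subgroups in place of denominators, and Proposition \ref{3.2} uses packets of the same all-or-nothing kind. In our situation the monoid is given and nothing can be adjoined to it. The main work is therefore to prove that the packets are already present.

\section{Background on Krull monoids and abelian $p$-groups} \label{2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x\in\Z \mid a\le x\le b\}$. Our arithmetical terminology follows \cite{GHK06}. Let $H$ be an atomic monoid and $a\in H$. Then $\mathsf Z_k(a)$ is the set of factorizations of $a$ into $k$ atoms, up to order and units, and $\mathsf L(a)=\{k \mid \mathsf Z_k(a)\ne\emptyset\}$ is the {\it set of lengths} of $a$. The {\it set of distances} $\Delta(H)$ consists of the differences of consecutive elements of sets of lengths. For $k\in\N$, let $\rho_k(H)$ be the supremum of the union of all sets of lengths containing $k$. The {\it elasticity} $\rho(H)$ is the supremum of $\sup \mathsf L(a)/\min \mathsf L(a)$ over all non-units $a$, so that $\rho_k(H)\le k\rho(H)$. The monoid is {\it half-factorial} if all sets of lengths are singletons.

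Let $G$ be an abelian group and $X\subset G$. A {\it sequence} over $X$ is an element $S=x_1\cdots x_n$ of the free abelian monoid with basis $X$, and $\sigma(S)=x_1+\ldots+x_n$ is its sum. The sequences with sum zero form the monoid $\mathcal B(X)$, whose system of sets of lengths is denoted by $\mathcal L(X)$. For a finite family $(x_i)_{i\in I}$ in $G$, we call a subset $I'\subset I$ {\it null} if $\sum_{i\in I'}x_i=0$. If $I$ is null, then the factorizations of $\prod_{i\in I}x_i$ are those obtained from partitions of $I$ into minimal nonempty null sets.

Let $H$ be a Krull monoid with class group $G$, and let $X$ be the set of classes containing prime divisors. Then $X$ generates $G$. Choose one prime divisor in each class belonging to $X$. The elements of $H_{\red}$ composed of these primes form a divisor-closed submonoid isomorphic to $\mathcal B(X)$. Consequently,
\begin{equation} \label{transfer}
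\text{for every $S\in\mathcal B(X)$ there is an $a\in H$ with $|\mathsf Z_k(a)|=|\mathsf Z_k(S)|$ for all $k$.}
\end{equation}

Now let $G$ be an abelian $p$-group. It is a module over the localization $\Z_{(p)}$, whose valuation we denote by $\mathsf v_p$. The {\it closure} of a subgroup $M$ is $\overline M=\bigcap_{n\in\N}(M+p^nG)$. We call $M$ {\it closed} if $\overline M=M$, and $G$ {\it separable} if $\{0\}$ is closed. We need three classical theorems of Pr\"ufer and Kulikov (\cite[Theorems 17.3, 18.1, and 28.2]{Fu70}).
\begin{itemize}
\item Countable separable $p$-groups are direct sums of cyclic groups.
\item Subgroups of direct sums of cyclic groups are direct sums of cyclic groups.
\item A pure subgroup is a direct summand if the quotient is a direct sum of cyclic groups.
\end{itemize}

Suppose that a countable subgroup $N_B\subset G$ is assigned to every finite subgroup $B\subset G$. A subgroup $C$ is {\it stable} under this assignment if $N_B\subset C$ for all finite subgroups $B\subset C$. Unions of chains of stable subgroups are stable. For infinite $\kappa$, every subset of cardinality at most $\kappa$ lies in a stable subgroup of cardinality at most $\kappa$. We say that {\it almost all} subgroups have a certain property if there is an assignment whose stable subgroups all have it. If each of finitely many properties holds for almost all subgroups, then so does their conjunction, as one sees by adding the groups $N_B$.

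\section{A realization theorem for arbitrary distributions of prime divisors} \label{3}

Throughout this section and the next, $G$ is an abelian $p$-group and $X$ is a generating set of $G$.

For a subgroup $A\subset G$, an {\it $A$-block} is a nonempty sequence over $X$ whose sum lies in $A$ and which has no proper nonempty subsequence with sum in $A$. An $A$-block whose sum lies in a subgroup $A'\subset A$ is also an $A'$-block. We put
\[
X^*=\{g\in G \mid \text{for every finite subgroup $A$ containing $g$, some $A$-block has sum $g$}\}\,.
\]
Our first lemma says that the elements of $X^*$ may be used as if they belonged to $X$.

\begin{lemma} \label{3.1}
For every family $(g_j)_{j\in[1,m]}$ in $X^*$ there are a finite family $(x_i)_{i\in I}$ in $X$ and a partition $I=I_1\uplus\ldots\uplus I_m$ into nonempty sets such that the null subsets of $I$ are precisely the sets $\bigcup_{j\in J}I_j$, where $J\subset[1,m]$ is null for $(g_j)$.
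\end{lemma}

\begin{proof}
Choose $S_1,\ldots,S_m$ recursively. Let $A_j$ be the finite group generated by $g_1,\ldots,g_m$ and the terms of $S_1,\ldots,S_{j-1}$, and let $S_j$ be an $A_j$-block with sum $g_j$. Let $I_j$ index the terms of $S_j$.

Suppose that $T_j$ is a subsequence of $S_j$ for each $j$ and that $\sum_j\sigma(T_j)=0$. If there is an index $j$ with $T_j\notin\{1,S_j\}$, take the largest one. Then $\sigma(T_i)\in A_j$ for all $i\ne j$. Hence $\sigma(T_j)\in A_j$, contrary to the choice of $S_j$. Thus every null set is a union of sets $I_j$, and the assertion follows.
\end{proof}

Let $e>1$ be a power of $p$. An {\it $e$-clique} consists of a finite subgroup $R\subset G$, elements $r,r'\in R$, and elements $t_1,t_2,\ldots\in G$ such that
\begin{itemize}
\item $et_i=r'$ for all $i$, and the classes $t_i+R$ are independent elements of order $e$ in $G/R$;
\item $r+t_i+t_j\in X^*$ whenever $i\ne j$.
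\end{itemize}
We say that $X$ {\it has a clique} if an $e$-clique exists for some $e$. In the next proof, the idea of using the slices of a box as atoms goes back to Kainrath (\cite{Ka99}).

\begin{proposition} \label{3.2}
Suppose that $X$ has an $e$-clique.
\begin{enumerate}
\item[(a)] If $e\ge3$, then for every finite nonempty $L\subset\N_{\ge2}$ and every map $f\colon L\to\N$ there is an $S\in\mathcal B(X)$ with $\mathsf L(S)=L$ and $|\mathsf Z_k(S)|=f(k)$ for all $k\in L$.
\item[(b)] For any $e$, we have $\{2,N\}\in\mathcal L(X)$ for infinitely many $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We consider finite loopless multigraphs with vertices in $\N$, and attach the element $r+t_i+t_j\in X^*$ to each edge joining $i$ and $j$. By the independence of the classes $t_i+R$, a set of $m$ edges is null if and only if
\begin{equation} \label{degrees}
\text{all its vertex degrees are divisible by $e$}\quad\text{and}\quad mr+\frac{2m}{e}\,r'=0\,.
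\end{equation}

(a) Let $k_1,\ldots,k_n$ be a list of the elements of $L$ in which each $k$ occurs $f(k)$ times, and set $J=[1,k_1]\times\ldots\times[1,k_n]$. A {\it slice} is a subset of $J$ obtained by fixing one coordinate. A {\it rectangle} is a set of four points obtained by allowing two values in each of two coordinates and fixing the others. Let $Q_1,\ldots,Q_s$ be all rectangles, where possibly $s=0$. Give the corners of $Q_h$ alternating signs $\varepsilon_h(j)=\pm1$, and put $\varepsilon_h(j)=0$ for $j\notin Q_h$. For $J'\subset J$ we claim that
\begin{equation} \label{slices}
\sum_{j\in J'}\varepsilon_h(j)\equiv0 \bmod e\ \text{ for all $h\in[1,s]$}
\quad\Longleftrightarrow\quad
\text{$J'$ is a union of parallel slices.}
\end{equation}
The sums lie in $[-2,2]$ and $e\ge3$, so the congruences are equalities. They say that the characteristic function of $J'$ is a sum of integer-valued functions of one coordinate each. Since it takes at most two values, at most one of these functions is nonconstant. The converse implication is clear.

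Fix a positive multiple $\ell$ of $e|R|$ with $\ell\ge es$, and distinct vertices $w_0,\ldots,w_s$. For each $j\in J$ we define a packet $E_j$ of edges. Take a cycle on $\ell$ new vertices, and attach $e-2$ further edges to each of these vertices. For $h\in[1,s]$, let the number of further edges ending at $w_h$ be the residue of $\varepsilon_h(j)$ in $[0,e-1]$, and let all remaining further edges end at $w_0$. Thus $|E_j|=\ell(e-1)$.

Each cycle vertex has degree exactly $e$, so a null set contains all of its edges or none of them. Going around the cycles, we see that every null set has the form $\bigcup_{j\in J'}E_j$. For a set of this form, the number of edges is divisible by $e|R|$, so the equation in \eqref{degrees} holds. Its degrees at $w_0,\ldots,w_s$ add up to $|J'|\ell(e-2)$, which is divisible by $e$. Hence it is null if and only if $J'$ satisfies the conditions in \eqref{slices}.

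We now apply Lemma \ref{3.1} to the edges and merge the index sets within each packet. This gives a family $(x_i)_{i\in I}$ in $X$ and a partition $I=\biguplus_{j\in J}I_j$, with all $|I_j|\ge2$, whose null sets correspond to the unions of parallel slices. The minimal nonempty null sets correspond to the slices. Two slices in different directions intersect. Therefore $I$ has exactly $n$ partitions into minimal nonempty null sets, and they have $k_1,\ldots,k_n$ parts.

Set $S=\prod_{i\in I}x_i$. To see that different partitions give different factorizations of $S$, assume that two null sets $I'\ne I''$ give the same subsequence. Then $x_{i'}=x_{i''}$ for some $i'\in I'\setminus I''$ and $i''\in I''\setminus I'$. The set $(I'\setminus\{i'\})\cup\{i''\}$ is null but is not a union of sets $I_j$, a contradiction. Thus $S$ has the required properties.

(b) By (a) we may assume that $e=2$. Take a cycle of length $\ell\ge3$, where $|R|$ divides $\ell$, and double each edge. A set of edges with even degrees either contains exactly one edge from each pair or is a union of pairs. By \eqref{degrees}, every set of the first kind is null. A set of the second kind is null if and only if its number of pairs is divisible by the order $h$ of $2(r+r')$. Lemma \ref{3.1} now gives $\{2,\ell/h\}\in\mathcal L(X)$.
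\end{proof}

We turn to the consequences for $G$ of the absence of cliques. The following lemma connects blocks with closures.

\begin{lemma} \label{3.3}
Let $M,C\subset G$ be subgroups such that every $(M+C)$-block has its sum in $M\cup C$. Then $\overline{M+C}=\overline M+\overline C$.
\end{lemma}

\begin{proof}
Consider $n\in\N$ and a finite family $(x_j)_{j\in J}$ in $X$ with a partition $J=J_0\uplus J_1$. Put
\[
K=\Big\{u\in\Z_{(p)}^J \Bigm| \sum_{j\in J}u_jx_j\in M+C\Big\}
\quad\text{and}\quad
\Lambda=\{u\in K\mid \mathsf v_p(u_j)\ge n\text{ for all }j\in J_1\}\,.
\]
Call $a\in\N_0^J$ a {\it block vector} if $\prod_j x_j^{a_j}$ is an $(M+C)$-block. Since $K$ contains a positive multiple of every unit vector, the $\Z_{(p)}$-module $K$ is generated by $K\cap\N_0^J$, and hence by the block vectors.

\smallskip
\noindent{\bf A.} Every $u\in\Lambda$ is a sum of vectors $\lambda a\in\Lambda$, where $\lambda\in\Z_{(p)}$ and $a$ is a block vector.

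\smallskip
\noindent{\it Proof of} {\bf A}. We use induction on $|J_1|$. The assertion is clear if all block vectors lie in $\Lambda$, and in particular if $J_1=\emptyset$. Otherwise choose a block vector $a$ and an index $j\in J_1$ such that $v=\mathsf v_p(a_j)$ is as small as possible. Then $v<n$, and $\lambda=u_j/a_j$ satisfies $\mathsf v_p(\lambda)\ge n-v>0$. By the minimality of $v$ we have $\lambda a\in\Lambda$. The vector $u-\lambda a\in\Lambda$ has $j$th coordinate zero, so the induction hypothesis for $J\setminus\{j\}$ applies to it. This proves {\bf A}.

\smallskip
Let $d\in\overline{M+C}$. Write $d=\sum_{j\in J_0}u_jx_j$ with $u_j\in\Z$ and $x_j\in X$, and set $A=\langle x_j\mid j\in J_0\rangle$. Since $A$ is finite, there is an $n\in\N$ with
\[
A\cap(M+p^nG)\subset\overline M\quad\text{and}\quad A\cap(C+p^nG)\subset\overline C\,.
\]
As $d\in M+C+p^nG$, we can extend the family by an index set $J_1$ and extend $(u_j)$ to a vector $u\in\Lambda$. Decompose $u$ as in {\bf A}. For each summand $\lambda a$, the element $\sum_{j\in J}\lambda a_jx_j$ lies in $M$ or in $C$, and its part over $J_1$ lies in $p^nG$. So its part over $J_0$ lies in $\overline M$ or in $\overline C$. These parts add up to $d$, whence $d\in\overline M+\overline C$. The reverse inclusion is obvious.
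\end{proof}

A subgroup $M\subset G$ is called {\it admissible} if every $M$-block has its sum in $X^*\cup\{0\}$. For example, $\{0\}$ is admissible. The next proposition is the central step for both theorems. Its alternative between a large complete configuration and a countable closure operation is modelled on the argument of Erd\H{o}s and Hajnal for the colouring number of infinite graphs (\cite{EH66}).

\begin{proposition} \label{3.4}
Suppose that $X$ has no clique, and let $M\subset G$ be admissible. Then, for almost all subgroups $C\subset G$, the group $M+C$ is admissible and $\overline{M+C}=\overline M+\overline C$.
\end{proposition}

\begin{proof}
Fix $c\in G\setminus M$. For a countable subgroup $D$ containing $c$, let $T(D)$ be the set of elements of $c+M$ which are sums of a single $(M+D)$-block. If $D\subset D'$, then $T(D')\subset T(D)$. We prove two assertions.

\smallskip
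\begin{enumerate}
\item[{\bf A1.}] There is a countable subgroup $D$ containing $c$ such that $T(D)$ is countable.
\item[{\bf A2.}] There is a countable subgroup $D_c$ containing $c$ such that $T(D_c)\subset X^*\cap D_c$.
\end{enumerate}

\smallskip
\noindent{\it Proof of} {\bf A1}. Assume that all sets $T(D)$ are uncountable. We choose sequences $U_\alpha$ recursively for $\alpha<\omega_1$. Let $A_\alpha$ be the countable group generated by $c$ and the terms of all $U_\beta$ with $\beta<\alpha$. Let $U_\alpha$ be an $(M+A_\alpha)$-block whose sum $g_\alpha$ lies in $c+M$ and differs from all earlier sums.

Let $q\ge2$ be the order of $c+M$, and let $\alpha_1<\ldots<\alpha_q$. We show that $U_{\alpha_1}\cdots U_{\alpha_q}$ is an $M$-block. Its sum lies in $M$. Suppose that $T_i$ is a subsequence of $U_{\alpha_i}$ for each $i$ and that $\sigma(T_1\cdots T_q)\in M$. If $i$ were the largest index with $T_i\notin\{1,U_{\alpha_i}\}$, then $\sigma(T_i)\in M+A_{\alpha_i}$, which is impossible. So each $T_i$ is empty or equal to $U_{\alpha_i}$, and the number of nonempty ones is divisible by $q$. This proves that the product is an $M$-block. Since $M$ is admissible,
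\begin{equation} \label{sums}
g_{\alpha_1}+\ldots+g_{\alpha_q}\in X^*\cup\{0\}\,.
\end{equation}

Let $e$ be the smallest power of $p$ such that $eg_\alpha$ has a constant value $r'$ on an uncountable set $\Omega\subset\omega_1$. It exists because uncountably many $g_\alpha$ have the same order, and $e>1$ because the $g_\alpha$ are distinct. Remove $q-2$ indices from $\Omega$, let $r$ be the sum of the corresponding $g_\alpha$, and set $R=\langle r,r'\rangle$. By the choice of $e$, the map $\alpha\mapsto(e/p)g_\alpha$ has countable fibres. Thus we can choose $t_1,t_2,\ldots\in\{g_\alpha\mid\alpha\in\Omega\}$ successively with
\[
(e/p)\,t_i\notin R+\langle t_1,\ldots,t_{i-1}\rangle\,.
\]
The classes $t_i+R$ are then independent and of order $e$. For $i\ne j$, the element $r+t_i+t_j$ is nonzero, so it lies in $X^*$ by \eqref{sums}. We have found an $e$-clique, a contradiction.

\smallskip
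\noindent{\it Proof of} {\bf A2}. Take $D$ as in {\bf A1}. For each $t\in T(D)\setminus X^*$ there is a finite subgroup $B_t$ containing $t$ such that no $B_t$-block has sum $t$. Let $D_c$ be generated by $D$, $T(D)$, and all these $B_t$. If $t\in T(D_c)$, then $t\in T(D)\subset D_c$. If $t$ were not in $X^*$, an $(M+D_c)$-block with sum $t$ would be a $B_t$-block. Hence $t\in X^*$.

\smallskip
Almost all subgroups $C$ contain $D_c$ for every $c\in C\setminus M$. Let $C$ be such a subgroup, and let $U$ be an $(M+C)$-block. If $\sigma(U)\in M$, then $U$ is an $M$-block and $\sigma(U)\in X^*\cup\{0\}$. Otherwise $\sigma(U)\in c+M$ for some $c\in C\setminus M$. Then $U$ is an $(M+D_c)$-block, and {\bf A2} gives $\sigma(U)\in X^*\cap C$. Therefore $M+C$ is admissible and Lemma \ref{3.3} applies.
\end{proof}

It remains to find a group in which closures cannot behave in this way. We use a two-dimensional ladder construction, of the kind familiar from the theory of almost free groups (see \cite{EM02}).

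\begin{theorem} \label{3.5}
For every odd prime $p$ there is a separable abelian $p$-group $G$ of cardinality $\aleph_2$ with the following property. If $H$ is any Krull monoid with class group $G$, $L\subset\N_{\ge2}$ is finite and nonempty, and $f\colon L\to\N$ is a map, then some $a\in H$ satisfies
\[
\mathsf L(a)=L\quad\text{and}\quad|\mathsf Z_k(a)|=f(k)\ \text{ for all } k\in L\,.
\]
In particular, this holds in every Dedekind domain with class group $G$.
\end{theorem}

\begin{proof}
For $n\in\N$, let $B_n$ be the free $\Z/p^n\Z$-module with basis $b_n(\alpha,\beta)$, where $(\alpha,\beta)\in\omega_1\times\omega_2$. We write the elements of $\prod_nB_n$ as infinite sums. For every ordinal $\gamma<\omega_2$ of cofinality $\omega$, fix a strictly increasing sequence $(\gamma[n])_{n\in\N}$ with supremum $\gamma$. For $\delta<\omega_1$ and $\gamma<\omega_2$, both of cofinality $\omega$, and for $m\in\N$, set
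\[
z_m(\delta,\gamma)=\sum_{n\ge m}p^{n-m}\big(b_n(\delta,\gamma[n])+b_n(\delta[n],\gamma)\big)\,.
\]
This element has order $p^m$. Let $G\subset\prod_nB_n$ be generated by all $b_n(\alpha,\beta)$ and all $z_m(\delta,\gamma)$. It is a $p$-group of cardinality $\aleph_2$. Elements of $p^nG$ have zero component in $B_n$, so $G$ is separable.

For $g\in G$, let $\supp(g)$ be the countable set of pairs $(\alpha,\beta)$ such that some $b_n(\alpha,\beta)$ has a nonzero coefficient in $g$. We need two properties of $G$.

\smallskip
\begin{enumerate}
\item[{\bf A1.}] For every $P\subset\omega_1\times\omega_2$, the subgroup $G_P=\{g\in G\mid\supp(g)\subset P\}$ is closed.
\item[{\bf A2.}] For every $g\in G$ and all $\delta,\gamma$ as above, the coefficients of $b_n(\delta,\gamma[n])$ and $b_n(\delta[n],\gamma)$ in $g$ agree for all sufficiently large $n$.
\end{enumerate}

\smallskip
If $g\in G_P+p^nG$, then $g$ has the same component in $B_n$ as an element of $G_P$. This gives {\bf A1}. It suffices to check {\bf A2} on the generators, and it is clear for the basis elements and for $z_m(\delta,\gamma)$. Let $(\delta',\gamma')\ne(\delta,\gamma)$. In the product of the order topologies, $(\delta',\gamma'[n])$ and $(\delta'[n],\gamma')$ converge to $(\delta',\gamma')$, whereas $(\delta,\gamma[n])$ and $(\delta[n],\gamma)$ converge to $(\delta,\gamma)$. Hence both coefficients in $z_m(\delta',\gamma')$ vanish for large $n$. This gives {\bf A2}.

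Let $H$ be a Krull monoid with class group $G$, and let $X$ be the set of classes containing prime divisors. Since $p$ is odd, every $e$-clique has $e\ge3$. By Proposition \ref{3.2} and \eqref{transfer}, it suffices to show that $X$ has a clique. Assume that it has none.

By Proposition \ref{3.4}, applied to $\{0\}$, there is an assignment whose stable subgroups are admissible. Choose alternately ordinals $\gamma_1<\gamma_2<\ldots<\omega_2$ and stable subgroups $M_1\subset M_2\subset\ldots$ of cardinality at most $\aleph_1$ such that
\[
\{b_n(\alpha,\beta)\mid n\in\N,\ \alpha<\omega_1,\ \beta<\gamma_i\}\subset M_i\subset G_{\omega_1\times\gamma_{i+1}}\,.
\]
This is possible because supports are countable and $\omega_2$ is regular. Set $\gamma=\sup_i\gamma_i$ and $M=\bigcup_iM_i$. Then $M$ is admissible, $M\subset G_{\omega_1\times\gamma}$, and $M$ contains all $b_n(\alpha,\beta)$ with $\beta<\gamma$.

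Next take the assignment which Proposition \ref{3.4} provides for $M$. Choose alternately ordinals $\delta_1<\delta_2<\ldots<\omega_1$ and countable stable subgroups $C_1\subset C_2\subset\ldots$ such that
\[
\{b_n(\alpha,\gamma)\mid n\in\N,\ \alpha<\delta_i\}\subset C_i\subset G_{\delta_{i+1}\times\omega_2}\,.
\]
Set $\delta=\sup_i\delta_i$ and $C=\bigcup_iC_i$. Then $\overline{M+C}=\overline M+\overline C$, $C\subset G_{\delta\times\omega_2}$, and $C$ contains all $b_n(\alpha,\gamma)$ with $\alpha<\delta$.

Both $\delta$ and $\gamma$ have cofinality $\omega$. For every $m\in\N$ we have
\[
z_1(\delta,\gamma)-p^mz_{m+1}(\delta,\gamma)=\sum_{n=1}^mp^{n-1}\big(b_n(\delta,\gamma[n])+b_n(\delta[n],\gamma)\big)\in M+C\,.
\]
Thus $z_1(\delta,\gamma)\in\overline M+\overline C$. By {\bf A1}, we can write $z_1(\delta,\gamma)=g+g'$ with $g\in G_{\omega_1\times\gamma}$ and $g'\in G_{\delta\times\omega_2}$. For every $n$, the coefficient of $b_n(\delta,\gamma[n])$ is zero in $g'$, so it equals $p^{n-1}\ne0$ in $g$. The coefficient of $b_n(\delta[n],\gamma)$ in $g$ is zero. This contradicts {\bf A2}.
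\end{proof}

\section{A characterization of direct sums of cyclic groups} \label{4}

In this section we determine the separable $p$-groups which are compatible with the usual arithmetical finiteness conditions. We say that $X$ has {\it long gaps} if there is a $k\ge2$ such that, for infinitely many $N>k$, some $L\in\mathcal L(X)$ is contained in $[2,k]\cup\N_{\ge N}$ and meets both $[2,k]$ and $\N_{\ge N}$. By Proposition \ref{3.2}(b), every set with a clique has long gaps. The next proposition gives a second source of them.

\begin{proposition} \label{4.1}
If $G$ is separable and $X$ does not have long gaps, then almost all subgroups of $G$ are closed.
\end{proposition}

\begin{proof}
Let $B\subset G$ be a finite subgroup, and consider the finite tuples $x$ of elements of $X$ with $B\subsetneq\langle x\rangle$. Call two tuples $x,x'$ of the same length equivalent if $x_i\mapsto x_i'$ defines an isomorphism $\langle x\rangle\to\langle x'\rangle$ fixing $B$ pointwise. The class of an $n$-tuple $x$ is determined by the group $\{u\in\Z^n\mid\sum u_ix_i\in B\}$ together with its homomorphism onto $B$. So there are only countably many classes. From each class choose tuples $x^1,x^2,\ldots$ successively, as long as possible, such that the sum of the groups $\langle x^j\rangle/B$ is direct. Let $N_B$ be the countable group generated by all chosen tuples.

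Assume that a subgroup $C$ is stable under this assignment and that there is a $d\in\overline C\setminus C$. We show that $X$ has long gaps, beginning with the following assertion.

\smallskip
\noindent{\bf A.} For every finite subgroup $A\subset G$ there is a finite set $Y\subset X$ with $d\in C+\langle Y\rangle$ and $A\cap\langle Y\rangle=\{0\}$.

\smallskip
\noindent{\it Proof of} {\bf A}. Since $G$ is separable, there is an $n$ with $p^nA=\{0\}$ and $A\cap p^nG=\{0\}$. Let $Y\subset X$ be a minimal finite set with $d\in C+p^{2n}\langle Y\rangle$. Suppose that $0\ne\sum_{y\in Y}u_yy\in A$, where all $u_y\in\Z$. Choose $y_0\in Y$ such that $v=\mathsf v_p(u_{y_0})$ is minimal. Then $v<n$. Multiplication by $p^{2n-v}$ gives $\sum_y(u_y/p^v)p^{2n}y=0$. Hence $p^{2n}y_0\in p^{2n}\langle Y\setminus\{y_0\}\rangle$, contrary to the minimality of $Y$. This proves {\bf A}.

\smallskip
Repeated use of {\bf A} gives finite sets $Y_1,Y_2,\ldots\subset X$ such that the sum of the groups $V_i=\langle Y_i\rangle$ is direct and each $V_i$ contains an element $s_i\in d+C$. Put $k=|V_1|\ge2$, and let $N>k$. From now on the indices $i,j\in[1,N]$ are read modulo $N$.

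Set $V=V_1\oplus\ldots\oplus V_N$ and $B=V\cap C$, and let $x$ be a tuple listing $Y_1\cup\ldots\cup Y_N$. The tuples chosen from the class of $x$ lie in $N_B\subset C$. Since $\langle x\rangle\cap C=B$, the tuple $x$ is available at every step, so the choice never stops. Hence there are monomorphisms $\theta_1,\ldots,\theta_N\colon V\to G$ which fix $B$ pointwise, map each $Y_i$ into $X$, and have images whose sum is direct modulo $B$. For $g_1,\ldots,g_N\in V$ it follows that
\begin{equation} \label{copies}
\sum_j\theta_j(g_j)=0\quad\Longleftrightarrow\quad g_1,\ldots,g_N\in C\ \text{ and }\ \sum_jg_j=0\,.
\end{equation}

Consider the family of elements $\theta_j(y)\in X$ indexed by
\[
E=\big\{(j,i,y) \bigm| j\in[1,N],\ i\in\{j,j+1\},\ y\in Y_i\big\}\,.
\]
The triples with middle entry $i$ form the $i$th {\it row}. Let $\mathcal M\subset\N_0^E$ be the monoid of vectors $a$ for which the sequence $\prod\theta_j(y)^{a(j,i,y)}$ has sum zero. The set of lengths of $a$ in $\mathcal M$ equals that of this sequence, so it belongs to $\mathcal L(X)$. Put $a_{j,i}=\sum_{y\in Y_i}a(j,i,y)\,y\in V_i$. By \eqref{copies}, we have $a\in\mathcal M$ if and only if
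\begin{equation} \label{flow}
a_{j,j}+a_{j,j+1}\in C\quad\text{and}\quad a_{j,j+1}+a_{j+1,j+1}=0\qquad\text{for all }j\,.
\end{equation}
For $a\in\mathcal M$, the class $\varphi(a)=a_{j,j}+C$ is therefore independent of $j$. This defines a homomorphism $\varphi$ from $\mathcal M$ to the group $(V_1+C)/C$, whose order is at most $k$. If $\varphi(a)\ne0$, then $a$ is nonzero in every row. If $\varphi(a)=0$, then all $a_{j,i}$ lie in $C$, and \eqref{flow} shows that the restriction of $a$ to each row belongs to $\mathcal M$.

Call an atom of $\mathcal M$ {\it long} if its image under $\varphi$ is nonzero. Every other atom is supported in one row. Long atoms exist, because any vector with $a_{j,j}=s_j$ and $a_{j,j+1}=-s_{j+1}$ for all $j$ lies in $\mathcal M$ and has image $d+C\ne0$. Among all nonempty sums of long atoms with image zero, choose a vector $a$ with the smallest sum of coordinates. A factorization of $a$ falls into one of two cases.

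\smallskip
\noindent CASE 1: It contains a long atom.

The images of its long atoms add up to zero in a group of order at most $k$. So some nonempty collection of at most $k$ of these atoms already has image zero. By minimality, the sum of this collection is $a$. Thus the length of the factorization lies in $[2,k]$.

\smallskip
\noindent CASE 2: It contains no long atom.

Each atom is supported in one row, while $a$ is nonzero in all $N$ rows. Thus the length is at least $N$.

\smallskip
The first case occurs by the choice of $a$. The second occurs when we factor the restrictions of $a$ to the rows separately. Since $N>k$ was arbitrary, $X$ has long gaps, a contradiction.
\end{proof}

For the half-factorial part of the following theorem we refer again to \cite{GG03, Ki26}. Our concern is with the conditions (c), (d), and (e).

\begin{theorem} \label{4.2}
Let $p$ be any prime and $G$ a separable abelian $p$-group. Then the following statements are equivalent.
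\begin{enumerate}
\item[(a)] $G$ is a direct sum of cyclic groups.
\item[(b)] $G$ is the class group of a half-factorial Dedekind domain.
\item[(c)] $G$ is the class group of a Krull monoid with finite elasticity.
\item[(d)] $G$ is the class group of a Krull monoid $H$ with $\rho_k(H)<\infty$ for all $k\in\N$.
\item[(e)] $G$ is the class group of a Krull monoid with finite set of distances.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is known (see \cite{GG03}). The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) and (b) $\Rightarrow$ (e) are immediate.

Let $H$ be as in (d) or (e), and let $X$ be the set of classes containing prime divisors. If $X$ had long gaps, then \eqref{transfer} would show that $\Delta(H)$ is infinite and that $\rho_l(H)=\infty$ for some $l$. So $X$ does not have long gaps. In particular it has no clique, and Propositions \ref{3.4} and \ref{4.1} apply.

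Call a subgroup {\it good} if it is admissible and closed. Since $\{0\}$ is good, (a) follows from the next assertion, which we prove by induction on the infinite cardinal $\kappa$.

\smallskip
\noindent{\bf A.} For every good subgroup $M$, every subgroup of $G/M$ of cardinality at most $\kappa$ is a direct sum of cyclic groups.

\smallskip
For $\kappa=\aleph_0$ this is Pr\"ufer's theorem, because $G/M$ is separable. Let $\kappa>\aleph_0$, let $M$ be good, and let $W=\{g_\alpha+M\mid\alpha<\kappa\}$ be a subgroup of $G/M$. By Propositions \ref{3.4} and \ref{4.1}, for almost all $C$ the group $M+C$ is admissible and
\[
\overline{M+C}=\overline M+\overline C=M+C\,.
\]
Moreover, $(M+C)/M$ is pure in $G/M$ for almost all $C$. To see this, let $N_B$ contain a solution of each solvable congruence $p^ng\equiv b \bmod M$ with $n\in\N$ and $b\in B$.

Fix an assignment whose stable subgroups have all these properties. Choose an ascending chain $(C_\alpha)_{\alpha<\kappa}$ of stable subgroups, taking unions at limit ordinals, such that $g_\alpha\in C_{\alpha+1}$ and $|C_\alpha|\le\max\{|\alpha|,\aleph_0\}<\kappa$. Set $W_\alpha=(M+C_\alpha)/M$. The groups $M$ and $M+C_\alpha$ are good. By the induction hypothesis, $W_0$ and all quotients $W_{\alpha+1}/W_\alpha$ are direct sums of cyclic groups. Since $W_\alpha$ is pure in $W_{\alpha+1}$, it is a direct summand. Therefore
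\[
\bigcup_{\alpha<\kappa}W_\alpha\ \cong\ W_0\oplus\bigoplus_{\alpha<\kappa}W_{\alpha+1}/W_\alpha
\]
is a direct sum of cyclic groups, and so is its subgroup $W$.
\end{proof}

Theorem \ref{4.2} also determines how large a group has to be in order to exclude these finiteness conditions.

\begin{corollary} \label{4.3}
Let $T$ be the torsion subgroup of $\prod_{n\in\N}\Z/p^n\Z$, and let $G$ be an uncountable pure subgroup of $T$, for instance $T$ itself. Then every Krull monoid with class group $G$ has infinite elasticity and an infinite set of distances. The smallest cardinality of an abelian group with this property is $\aleph_1$.
\end{corollary}

\begin{proof}
The group $G$ is separable. Write $A[p]=\{a\in A\mid pa=0\}$. By purity, $(p^{n-1}G)[p]/(p^nG)[p]$ embeds into the corresponding quotient for $T$, which has order $p$. If $G$ were a direct sum of cyclic groups, it would thus have at most one summand of each order in such a decomposition, and it would be countable. Hence Theorem \ref{4.2} gives the first assertion.

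Every subgroup of $T$ of cardinality $\aleph_1$ lies in a pure subgroup of the same cardinality. On the other hand, every countable abelian group is the class group of a half-factorial Dedekind domain (\cite[Theorems 5.1 and 5.3]{GG03}).
\end{proof}

By the last-quoted result, no countable group has the property of Theorem \ref{3.5}. We do not know whether $\aleph_2$ can be replaced there by $\aleph_1$, nor whether the group $T$ has that property.

\end{document}
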